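\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{xcolor}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prob}{Problem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{On the codegree Tur\'an density of $k$-uniform zycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zycle $Z_\ell^k$ is the $k$-uniform hypergraph made of $\ell$ cyclically ordered disjoint $(k-1)$-sets, each of which forms an edge with every vertex of the next one. Let $q$ be the least positive integer that does not divide $\ell$. In this paper, we prove that the codegree Tur\'an density satisfies $\gamma(Z_\ell^k)\le \frac1q$ for all $k,\ell\ge3$. Apart from the case $(k,q)=(4,3)$, which we leave open, equality holds if and only if $k\ell$ is even. This determines the density of every zycle with $k\ge5$, $\ell\ge3$ and $k\ell$ even, where the earlier exact results of Wang and Xue concern $k=3$. Moreover, we show that $\frac13\le\gamma(Z_\ell^k)<\frac12$ when $k\ge5$ and $\ell\ge 3$ are both odd.
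\end{abstract}

\section{Introduction}\label{sec1}

A \emph{$k$-graph} is a hypergraph all of whose edges have size $k$. The Tur\'an problem asks how dense a $k$-graph can be if it contains no copy of a given $k$-graph $F$. We study the version in which density is measured by the \emph{minimum codegree}, that is, the least number of edges containing a set of $k-1$ vertices. Write $\mathrm{ex}_{\mathrm{co}}(n,F)$ for the largest minimum codegree of an $F$-free $k$-graph of order $n$. Mubayi and Zhao \cite{MZ} showed that the limit
\[
\gamma(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\mathrm{co}}(n,F)}{n}
\]
exists. It is called the \emph{codegree Tur\'an density} of $F$. Exact values are rare, especially for families that are defined in every uniformity. The main example is that of long tight cycles, for which many cases were settled by Han, Lo and Sanhueza-Matamala \cite{HLS} and by Ma and Rong \cite{MR}.

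Zycles form another such family. The \emph{zycle} $Z_\ell^k$ has as its vertex set the union of disjoint $(k-1)$-sets $S_1,\dots,S_\ell$. Its edges are the sets $S_i\cup\{v\}$ with $v\in S_{i+1}$, where indices are read modulo $\ell$. De\-Biasio and Jiang \cite{DJ} introduced $Z_\ell^3$ under the name \emph{ring}, and asked for its Tur\'an density and its codegree Tur\'an density. Piga and Sch\"ulke \cite{PS} considered zycles of all uniformities, and used them to show that a positive codegree Tur\'an density can be arbitrarily small. They also proved that $\gamma(Z_\ell^3)\le\frac12$ for $\ell\ge3$, and asked whether equality is ever attained. After partial results of Wang \cite{W}, the $3$-uniform problem was recently solved for every length greater than three. Put
\[
\phi(\ell)=\min\{j\ge3: j\nmid \ell\}.
\]

\begin{theo}(Wang and Xue \cite{WX})\label{thm0}
For every $\ell\ge4$, we have $\gamma(Z_\ell^3)=1/\phi(\ell)$.
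\end{theo}

The construction behind Theorem \ref{thm0} is specific to triples, so the higher-uniformity form of the codegree problem of De\-Biasio and Jiang remains.

\begin{prob}\label{prob1}
Determine $\gamma(Z_\ell^k)$ for $k\ge4$ and $\ell\ge3$.
\end{prob}

In this paper, we solve Problem \ref{prob1} whenever $k\ell$ is even, except for some lengths in uniformity four.

\begin{theo}\label{th1}
Let $k,\ell\ge3$, and let $q$ be the least positive integer that does not divide $\ell$. Then $\gamma(Z_\ell^k)\le\frac1q$. If $k\ell$ is even and $(k,q)\ne(4,3)$, then
\[
\gamma(Z_\ell^k)=\frac1q .
\]
\end{theo}

Moreover, the parity condition is necessary.

\begin{theo}\label{th2}
Let $k,\ell\ge3$ be odd. Then $\gamma(Z_\ell^k)<\frac12$. If $k\ge5$, then $\gamma(Z_\ell^k)\ge\frac13$.
\end{theo}

\begin{remark}
The density of an odd zycle thus depends on the uniformity. For example, $\gamma(Z_9^3)=\frac14$ and $\gamma(Z_9^4)=\frac12$, while $\frac13\le\gamma(Z_9^5)<\frac12$.
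\end{remark}

Together, the two theorems answer the question of Piga and Sch\"ulke in every uniformity.

\begin{cor}
Let $k,\ell\ge3$. Then $\gamma(Z_\ell^k)\le\frac12$, with equality if and only if $k$ is even and $\ell$ is odd.
\end{cor}

Our lower bounds use partite constructions described by edge types, as in \cite{MR,PS,WX}. For small $q$ we start from the modular construction, in which the labels on an edge sum to $1$ modulo $q$. It was used for tight cycles in \cite{HLS} and for projective geometries by Fang and Chen \cite{FC}, and it is the base family that is modified in \cite{MR}. For the upper bound $\frac1q$ we follow the strategy of Wang and Xue \cite{WX}, who pass to a limit object and contract each $S_i$ to a point, and we apply their theorem on oriented graphs. The strict inequality in Theorem \ref{th2} needs a more general contraction, in which only a part of each $S_i$ is shrunk.

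\section{Proofs of the main results}

We begin with the result on oriented graphs. An \emph{oriented graph} is a digraph with no loops and no pair of opposite arcs. All walks in digraphs are directed and may repeat vertices and arcs.

\begin{lem}(\cite[Theorem 4.1]{WX})\label{lem:WX}
Let $\ell\ge4$. A nonempty oriented graph on $n$ vertices with no closed walk of length $\ell$ has minimum outdegree at most $n/\phi(\ell)$.
\end{lem}

We next describe the constructions. Multisets on $\Z_q$ are written as words, so that $x^2y=\{x,x,y\}$. A \emph{face} is a multiset of size $k-1$, and it is \emph{pure} if it has the form $x^{k-1}$. For a family $\cF$ of multisets of size $k$ and a face $S$, let
\[
N(S)=\{x\in\Z_q: Sx\in\cF\}.
\]
We call $\cF$ a \emph{pattern} if $N(S)\ne\emptyset$ for every face $S$. Write $S\to T$ if every element of the face $T$ belongs to $N(S)$. A \emph{walk} of $\cF$ is a walk in this digraph on the faces, where loops are allowed.

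Divide $n$ vertices into $q$ nearly equal parts labelled by $\Z_q$, and take as edges the $k$-sets whose multiset of labels lies in a pattern $\cF$. The minimum codegree is at least $\lfloor n/q\rfloor-k$. The labels of the sets $S_1,\dots,S_\ell$ in a copy of $Z_\ell^k$ would form a closed walk of $\cF$. Hence
\begin{equation}\label{eq:lower}
\gamma(Z_\ell^k)\ge\frac1q\quad\text{if some pattern on $\Z_q$ has no closed walk of length $\ell$.}
\end{equation}

\begin{lem}\label{lem:pattern}
Let $k\ge4$.

(i) Suppose that $q=2$ and $k$ is even, or that $q\ge3$ and $(k,q)\ne(4,3)$. Then there is a pattern on $\Z_q$ in which the length of every closed walk is divisible by $q$.

(ii) If $k\ge5$, then there is a pattern on $\Z_3$ in which every closed walk has even length.
\end{lem}

\begin{proof}
Call a face $S$ \emph{branching} if $|N(S)|\ge2$. In a walk, a face that is not branching is followed by a pure face. No pure face will be branching in our patterns. Therefore every closed walk consists only of pure faces or only of branching faces. In (i) we always arrange that
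\begin{equation}\label{eq:pure}
N(x^{k-1})=\{x+1\}\qquad\text{for all }x\in\Z_q .
\end{equation}
Closed walks of pure faces then have length divisible by $q$, and only the branching faces need to be examined.

Let $\cC$ be the family of all $k$-multisets whose sum is $1$ in $\Z_q$. Every face has exactly one neighbour in $\cC$, and the neighbour of $x^{k-1}$ is $x+1-kx$.

\medskip
\noindent\emph{Case 1: $q\mid k$.} The pattern $\cC$ satisfies (\ref{eq:pure}) and has no branching face. This includes $q=2$ and $(k,q)=(4,4)$.

\medskip
\noindent\emph{Case 2: $q=3$ and $k\ge5$.} We use two local changes of $\cC$.

The first applies at an element $w$ with $N(w^{k-1})=\{w\}$. Replace $w^k$ by $w^{k-1}(w+1)$. Now $N(w^{k-1})=\{w+1\}$. The only other face affected is $w^{k-2}(w+1)$, whose neighbourhood becomes $\{w-1,w\}$.

The second applies at an element $x$ with $N(x^{k-1})=\{y\}$ and $y\ne x$. Let $z$ be the third element of $\Z_3$. Since $x+y+z=0$, both $x^{k-2}z^2$ and $x^{k-3}y^2z$ belong to $\cC$. We
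\[
\text{delete}\quad x^{k-1}y,\ \ x^{k-2}z^2\qquad\text{and add}\quad x^{k-1}z,\ \ x^{k-2}y^2,\ \ x^{k-3}yz^2 .
\]
Each of the faces $x^{k-1}$, $x^{k-2}y$, $x^{k-2}z$, $x^{k-3}z^2$ loses one neighbour and gains one, and now $N(x^{k-1})=\{z\}$. Exactly three faces gain a second neighbour. One is $x^{k-3}y^2$, whose neighbourhood becomes $\{x,z\}$. The other two are $x^{k-3}yz$ and $x^{k-4}yz^2$, and they contain all three elements of $\Z_3$.

If $w\ne x$, then the two changes affect different faces. Indeed, a face affected by the first has at least three copies of $w$, and a face affected by the second has at most two. So after one or both changes we have a pattern in which all neighbourhoods have size at most two. In particular, a face containing all three elements lies on no closed walk.

For (i) we may assume that $3\nmid k$. Then $1-kx$ takes each value in $\Z_3$ once. So there are distinct $w,x$ with $N(w^{k-1})=\{w\}$ and $N(x^{k-1})=\{x-1\}$, and the remaining element already satisfies (\ref{eq:pure}). Making both changes gives (\ref{eq:pure}). The only branching faces that could lie on a closed walk are
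\[
w^{k-2}(w+1)\ \text{ with }N=\{w-1,w\},\qquad x^{k-3}(x-1)^2\ \text{ with }N=\{x,x+1\}.
\]
Neither carries a loop. An arc from the second to the first would give $\{w,w+1\}=\{x,x+1\}$, which is false. Hence there is no closed walk of branching faces.

For (ii), make only the first change if $3\nmid k$, and make only the second change, at $x=0$, if $3\mid k$. Again there is no closed walk of branching faces. In both situations the arcs between pure faces define a map on three points which has no fixed point and is not a $3$-cycle. Its only cycle has length two. This proves (ii).

\medskip
\noindent\emph{Case 3: $(k,q)=(4,5)$.} Take all translates of $0001$, $0024$ and $0034$. Up to translation there are seven faces, and their neighbourhoods are as follows.
\[
\begin{array}{c|ccccccc}
S&000&001&002&003&004&024&034\\ \hline
N(S)&\{1\}&\{0\}&\{4\}&\{4\}&\{2,3\}&\{0\}&\{0\}
\end{array}
\]
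Thus (\ref{eq:pure}) holds, and the branching faces are the translates of $004$. The only branching face that can follow $004$ is its translate by $3$. So closed walks of branching faces also have length divisible by $5$.

\medskip
\noindent\emph{Case 4: $k\ge5$ and $q\ge4$, or $k=4$ and $q\ge6$.} Split $\{0,1,\dots,q-1\}$ into three \emph{classes}
\[
G_1=\{x\le q-2: x\text{ even}\},\quad G_2=\{x\le q-2:x\text{ odd}\},\quad G_3=\{q-1\},
\]
and put $L_i=\bigcup_{h>i}G_h$. Consecutive elements of $\Z_q$ lie in different classes. The \emph{first class} of a multiset is the class of least index that it meets. Let $\cF_0$ consist of the following $k$-multisets:
\begin{itemize}
\item those that meet at least two classes and have an even number of elements in their first class;
\item if $k$ is even, also those that lie inside one class, are not constant, and contain their least element an even number of times.
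\end{itemize}
Let $S$ be a face that is not pure, with first class $G_i$, and let $N_0(S)$ be its neighbourhood in $\cF_0$. If $S$ meets at least two classes, then $N_0(S)$ is $G_i$ or $L_i$, according as the number of its elements in $G_i$ is odd or even. If $S$ lies inside $G_i$ and $k$ is odd, then $N_0(S)=L_i$. If $S$ lies inside $G_i$ and $k$ is even, then $N_0(S)$ is $\{\min S\}$ or $\{x\in G_i:x>\min S\}$. In all cases $N_0(S)\ne\emptyset$.

Furthermore, if such a face $S$ is branching and $S\to T$, then one of the following holds:
\begin{itemize}
\item[(a)] the first class of $T$ is later than $G_i$;
\item[(b)] $T$ lies inside $G_i$ and $S$ does not;
\item[(c)] both lie inside $G_i$, and $\min T>\min S$.
\end{itemize}
Steps of these three kinds cannot form a closed walk.

We now modify $\cF_0$ so that (\ref{eq:pure}) holds. Call $u\in\Z_q$ \emph{easy} if $u^{k-1}(u+1)\in\cF_0$. This happens exactly when $k$ is odd and the class of $u+1$ is later than that of $u$. For every $u$, delete all members containing $u^{k-1}$ other than $u^{k-1}(u+1)$. If $u$ is not easy, delete also all members containing $u^{k-2}(u+1)$, and then add $u^{k-1}(u+1)$. In the resulting family $\cF$, condition (\ref{eq:pure}) holds, and $N(u^{k-2}(u+1))=\{u\}$ for each $u$ that is not easy. Every other face $S$ satisfies $N(S)\subseteq N_0(S)$. Hence there is still no closed walk of branching faces.

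It remains to check that these other faces keep a neighbour. Only the faces of deleted members are in question. Write $v=u+1$.

Suppose first that $u$ is not easy and that $u^{k-2}vw$ was deleted. Let $G_i$ be the first class of $uv$. One of the sets $G_i,L_i$ contains $u$ and the other contains $v$. Call them $P$ and $P'$, respectively. Since $u$ is not easy, either $P'=G_i$ or $k$ is even. Consequently $w\in P'$, and every multiset with $k-2$ elements in $P$ and two in $P'$ belongs to $\cF_0$. The set $P$ is $G_1$, $L_1$ or $G_2$, and the last occurs only if $u=q-2$ and $q$ is odd. Thus $|P|\ge2$, and $|P|\ge3$ if $q\ge6$. The faces to be checked are $u^{k-3}vw$ and, if $w\ne v$, also $u^{k-2}w$.
\begin{itemize}
\item If $k\ge5$, choose $u'\in P\setminus\{u\}$. The member $u^{k-3}u'vw$ was not deleted, because all its multiplicities are less than $k-2$. For $w\ne v$, the member $u^{k-2}w^2$ was not deleted, because it avoids $v$ and $2<k-2$.
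\item If $k=4$ and $q\ge6$, choose $u'\in P\setminus\{u,v+1\}$. The member $uu'vw$ was not deleted, because only $v$ can be repeated in it and it avoids $v+1$. If $w\ne v$, then $P'$ is $G_1$ or $L_1$, so we can choose $w'\in P'\setminus\{v,w\}$. The member $u^2ww'$ was not deleted.
\end{itemize}

Suppose next that $u^{k-1}w$ was deleted, where $u\in G_i$. Then $k$ is odd and $w\in L_i\setminus\{v\}$, and the face to be checked is $u^{k-2}w$. If there is some $u'\in G_i\setminus\{u\}$, then $u^{k-2}u'w$ belongs to $\cF_0$. It avoids $v$, so it was not deleted.

No such $u'$ exists only if $q=4$, $u=1$ and $w=3$. So for $q=4$ and odd $k$ we add one more member, namely $1^{k-2}\,2\,3$. It affects three faces. The face $1^{k-2}\,3$ gets the single neighbour $2$. The face $1^{k-2}\,2$ gets the neighbourhood $\{1,3\}=L_1$, so every step from it is of kind (a). The face $1^{k-3}\,2\,3$ gets a neighbourhood contained in $\{0,1,2\}$. All other neighbourhoods lie in $G_1=\{0,2\}$ or in $L_1$. Thus no neighbourhood contains both $2$ and $3$, and the face $1^{k-3}\,2\,3$ lies on no closed walk. This completes Case 4, and the four cases cover (i).
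\end{proof}

For the upper bounds we use hypergraph limits. Fix $k,\ell\ge3$, and put $r=k-1$ and $\gamma=\gamma(Z_\ell^k)$. Let $\Omega=[0,1]$, and write $|U|$ for the Lebesgue measure of $U\subseteq\Omega$. All sets and maps below are measurable, and a \emph{positive} set is a set of positive measure.

A \emph{labelling} of a finite set assigns a point of $\Omega$ to each of its nonempty subsets of size at most $r$. The labels of the singletons are the \emph{vertex labels}. Let $\Lambda_j$ be the space of labellings of $[j]$ with the product measure. Let $\Lambda_j(U)$ consist of those labellings whose vertex labels all lie in $U$.

A \emph{hypergraphon} is a function $W:\Lambda_k\to[0,1]$ that is invariant under the permutations of $[k]$. For a $k$-graph $F$, label $V(F)$ at random, and let $t(F,W)$ be the expectation of the product of the values of $W$ on the edges. By a theorem of Elek and Szegedy \cite{ES} (see also Zhao \cite{Z}), every sequence of $k$-graphs with orders tending to infinity has a subsequence and a hypergraphon $W$ such that, for every $F$, the homomorphism density of $F$ tends to $t(F,W)$ along the subsequence.

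For $s\in\Lambda_r$ and $y\in\Omega$, let $g_s(y)$ be the conditional expectation of $W$, given that $[r]$ is labelled by $s$ and the vertex $k$ is labelled by $y$. The next lemma is known (see Pikhurko \cite{P}), and we include the short proof.

\begin{lem}\label{lem:limit}
There is a hypergraphon $W$ with $t(Z_\ell^k,W)=0$ and $\int_\Omega g_s\ge\gamma$ for almost every $s\in\Lambda_r$.
\end{lem}

\begin{proof}
Let $W$ be a limit of $Z_\ell^k$-free $k$-graphs attaining $\mathrm{ex}_{\mathrm{co}}(n,Z_\ell^k)$. Non-injective homomorphisms are negligible, so $t(Z_\ell^k,W)=0$. Consider the $k$-graph formed by $m$ edges through a common $r$-set. Its homomorphism density is the $m$-th moment of the normalized codegree of a random $r$-tuple, and its density in $W$ is the $m$-th moment of $\int_\Omega g_s$. Hence the normalized codegrees converge in distribution to $\int_\Omega g_s$, and the assertion follows.
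\end{proof}

We fix this $W$ from now on. Let $X\subseteq\Omega$ be positive. A set $\cT\subseteq\Lambda_j$ is \emph{rich on $X$} if $\cT\cap\Lambda_j(U)$ is positive for every positive $U\subseteq X$. The following lemma is an abstract form of \cite[Lemma 3.6]{WX}.

\begin{lem}\label{lem:rich}
Let $\cT\subseteq\Lambda_j$ be rich on $X$, and let $\Gamma$ be a map from $\cT$ to a compact metric space $M$. Then there is a map $\Phi:X\to M$ with the following property. If $O\subseteq M$ is open and $U\subseteq\Phi^{-1}(O)$ is positive, then $\Gamma^{-1}(O)\cap\Lambda_j(U)$ is positive.
\end{lem}

\begin{proof}
Suppose that $\cT_1\cup\dots\cup\cT_m$ is rich on $Y$. Then every positive subset of $Y$ contains a positive set on which some $\cT_i$ is rich. Otherwise we could shrink it $m$ times and make each $\cT_i$ null in turn. Taking a maximal disjoint family, we partition $Y$, up to a null set, into countably many sets on each of which some $\cT_i$ is rich.

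Fix nested finite Borel partitions of $M$ whose mesh tends to zero, and apply this observation repeatedly. We obtain nested countable partitions of almost all of $X$. Each cell $C$ is assigned a cell $M_C$ of the same level so that $\Gamma^{-1}(M_C)$ is rich on $C$, and the assignment respects inclusion. Let $\Phi(x)$ be the common point of the closures of the sets $M_C$ with $x\in C$, and define $\Phi$ arbitrarily on the remaining null set.

If $U\subseteq\Phi^{-1}(O)$ is positive, then almost every $x\in U$ lies in a cell $C$ with $M_C\subseteq O$. So $U\cap C$ is positive for one such cell, and richness on $C$ gives the result.
\end{proof}

Let $K$ be the set of functions $g:\Omega\to[0,1]$, taken modulo null sets, with the weak topology of $L^2(\Omega)$. It is compact and metrizable. We take $g(y)$ to be the upper limit of the averages of $g$ over the dyadic intervals containing $y$, which is jointly measurable in $g$ and $y$.

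A \emph{node} is a random pair $(v,g)$, where $g\in K$ and $v$ is a tuple of points of $\Omega$ that has a fixed length and an absolutely continuous distribution. For independent nodes $\cN_i=(v_i,g_i)$, indexed modulo $\ell$, put
\[
c(\cN_1,\dots,\cN_\ell)=\E\prod_{i=1}^{\ell}\ \prod_{y\in v_{i+1}}g_i(y).
\]
The \emph{real node} is $(v(s),g_s)$, where $s$ is uniform in $\Lambda_r$ and $v(s)$ lists its vertex labels. Since $\ell\ge3$, a subset of an edge of $Z_\ell^k$ that meets two of the sets $S_i$ lies in no other edge. Integrating over the labels of all such subsets, we see that
\begin{equation}\label{eq:real}
c(\cN_1,\dots,\cN_\ell)=t(Z_\ell^k,W)=0\qquad\text{if all the nodes are real.}
\end{equation}

We now define nodes in which $j$ of the $r$ vertices are shrunk to a single point. Let $1\le j\le r$, let $A,X\subseteq\Omega$ be positive, and let $\cT\subseteq\Lambda_j$ be rich on $X$. Given $\tau\in\Lambda_j$, extend it to a labelling $s$ of $[r]$. To do so, choose the tuple $a$ of the $r-j$ new vertex labels uniformly in $A^{r-j}$, and all other new labels uniformly in $\Omega$. Let $\nu_\tau$ be the distribution of $(a,g_s)$. It belongs to the space $\cP$ of probability measures on $\Omega^{r-j}\times K$ whose first marginal is uniform on $A^{r-j}$. This space is compact and metrizable under weak convergence.

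Apply Lemma \ref{lem:rich} to $\Gamma(\tau)=\nu_\tau$, where $M$ is the closure of $\{\nu_\tau:\tau\in\cT\}$ in $\cP$, and let $\Phi:X\to M$ be the resulting map. Choose $x$ uniformly in $X$, and then choose $(a,g)$ with distribution $\Phi(x)$. We call $((x,a),g)$ a \emph{contracted node} with parameters $(j,A,X,\cT)$. Note that $(x,a)$ is uniform on $X\times A^{r-j}$.

\begin{lem}\label{lem:nodes}
If each of the independent nodes $\cN_1,\dots,\cN_\ell$ is real or contracted, then $c(\cN_1,\dots,\cN_\ell)=0$.
\end{lem}

\begin{proof}
By (\ref{eq:real}) and cyclic symmetry, it is enough to prove the following. If $c>0$ and $\cN_1$ is contracted, then $c$ remains positive when $\cN_1$ is replaced by a real node.

Condition on $\cN_3,\dots,\cN_\ell$, which is possible without fixing $\cN_1$ or $\cN_2$ because $\ell\ge3$. Put $p=g_\ell$, and for $g\in K$ and $\nu\in\cP$ define
\[
\psi(g)=\E_{\cN_2}\Big[\prod_{y\in v_2}g(y)\prod_{y\in v_3}g_2(y)\Big],\qquad
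\Psi(\nu)=\int\psi(g)\prod_{y\in a}p(y)\,d\nu(a,g).
\]
As $v_2$ has an absolutely continuous distribution, $\psi(g)$ is the integral of $g(y_1)\cdots g(y_m)$ against an integrable function on $\Omega^m$, where $m$ is the length of $v_2$. Approximating this function in $L^1$ by linear combinations of indicators of boxes shows that $\psi$ is continuous on $K$. All members of $\cP$ have the same first marginal. So approximating $a\mapsto\prod_{y\in a}p(y)$ in $L^1$ by continuous functions shows that $\Psi$ is continuous on $\cP$.

Up to a factor determined by $\cN_3,\dots,\cN_\ell$, the conditional value of $c$ is $\E_x[p(x)\Psi(\Phi(x))]$. If this is positive, then so is the set
\[
U=\{x\in X:p(x)>0,\ \Psi(\Phi(x))>0\}.
\]
By Lemma \ref{lem:rich}, we have $\Psi(\nu_\tau)>0$ for a positive set of $\tau\in\Lambda_j(U)$. For the real node, the corresponding conditional value is therefore
\[
\E_s\Big[\psi(g_s)\prod_{y\in v(s)}p(y)\Big]\ \ge\ |A|^{r-j}\,\E_\tau\Big[\Psi(\nu_\tau)\prod_{y\in v(\tau)}p(y)\Big]>0 .
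\]
Averaging over $\cN_3,\dots,\cN_\ell$ completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}}.
Take a contracted node with $j=r$, $A=X=\Omega$ and $\cT=\{s:\int_\Omega g_s\ge\gamma\}$. Every member of $M$ is then a point mass at some $g\in K$ with $\int_\Omega g\ge\gamma$. So the node has the form $(x,f(x,\cdot))$ for a function $f:\Omega^2\to[0,1]$. By Lemma \ref{lem:nodes},
\begin{equation}\label{eq:kernel}
\int_\Omega f(x,y)\,dy\ge\gamma\ \text{ for all }x,\qquad
\int_{\Omega^\ell}\prod_{i=1}^{\ell}f(x_i,x_{i+1})\,dx_1\cdots dx_\ell=0 .
\end{equation}
Call $(x,y)$ an \emph{arc} if $f(x,y)>0$. Say that a loopless digraph $D$ \emph{occurs} if, when independent uniform points are assigned to its vertices, all arcs of $D$ are mapped to arcs with positive probability.

\vskip 0.5em
\noindent\textbf{Claim 1.} No loopless digraph with a closed walk of length $\ell$ occurs.

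\begin{proof}
Suppose that $D$ occurs, and let $u$ be a vertex of $D$. By Fubini's theorem, for a positive set of choices of the other points, the admissible points for $u$ form a positive set. Hence $D$ still occurs after we add a new vertex with the same in-neighbours and out-neighbours as $u$. If $D$ has a closed walk of length $\ell$, then repeating this step produces a digraph that occurs and contains a directed cycle of length $\ell$. This contradicts (\ref{eq:kernel}).
\end{proof}

Choose independent uniform points $x_1,\dots,x_n$. Let $D_n$ be the digraph on $[n]$ with an arc from $i$ to $h\ne i$ whenever $(x_i,x_h)$ is an arc. By Claim 1, almost surely $D_n$ has no closed walk of length $\ell$. By (\ref{eq:kernel}), the Chernoff bound and the union bound, its minimum outdegree is at least $(\gamma-o(1))n$ with probability tending to one.

If $\ell$ is even, then two opposite arcs would give a closed walk of length $\ell$. So $D_n$ is an oriented graph. Since $q=\phi(\ell)$, Lemma \ref{lem:WX} gives $\gamma\le\frac1q$.

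If $\ell$ is odd, then $q=2$. Suppose that all outdegrees of $D_n$ exceed $n/2$. Then some vertex $z$ has indegree greater than $n/2$, and every vertex reaches $z$ in exactly two steps. Thus $z$ lies on closed walks of lengths $2$ and $3$, and hence on one of length $\ell$. This is impossible, so $\gamma\le\frac12$.

Finally, let $k\ell$ be even and $(k,q)\ne(4,3)$. For $k=3$ the equality is Theorem \ref{thm0}. For $k\ge4$, Lemma \ref{lem:pattern}(i) applies, because $q=2$ forces $k$ to be even. As $q\nmid\ell$, we get $\gamma\ge\frac1q$ from (\ref{eq:lower}).
$\hfill\blacksquare$

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{th2}}.
The lower bound follows from Lemma \ref{lem:pattern}(ii) and (\ref{eq:lower}). By Theorem \ref{th1}, it remains to rule out $\gamma=\frac12$. Assume that $\gamma=\frac12$, and keep the function $f$ from the previous proof. We first show that $W$ has two complementary independent sets. We then show that this forces the number of vertices of an edge in each of them to behave as if it were odd, which is impossible for odd $k$.

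\vskip 0.5em
\noindent\textbf{Claim 2.} There is a partition $\Omega=A\cup B$ with $|A|=|B|=\frac12$ such that $W=0$ almost everywhere on $\Lambda_k(A)\cup\Lambda_k(B)$.

\begin{proof}
Equalities between sets are meant up to null sets. Let
\[
O(x)=\{y:f(x,y)>0\},\qquad I(x)=\{y:f(y,x)>0\}.
\]
Call $x$ \emph{$2$-cyclic} if $O(x)\cap I(x)$ is positive. Call it \emph{$3$-cyclic} if $O(y)\cap I(x)$ is positive for a positive set of $y\in O(x)$. A $2$-cycle and a $3$-cycle through a common vertex contain a closed walk of length $\ell$. So by Claim 1, almost no point is both $2$-cyclic and $3$-cyclic.

We have $|O(x)|\ge\frac12$ for all $x$, and so a point with $|I(x)|>\frac12$ has both properties. Since $|I(x)|$ and $|O(x)|$ have the same average, it follows that $|I(x)|=|O(x)|=\frac12$ almost everywhere.

Let $R$ be the set of pairs $(x,y)$ such that both $(x,y)$ and $(y,x)$ are arcs, and suppose that $R$ is null. If $\ell\ge5$, then $D_n$ is almost surely oriented, and Lemma \ref{lem:WX} gives $\gamma\le\frac13$, a contradiction. Let $\ell=3$. For almost every $x$, the set $I(x)$ is the complement of $O(x)$. The arcs starting in $O(x)$ have measure $\frac14$, and those inside $O(x)$ have measure at most $\frac18$. So $x$ is $3$-cyclic, contrary to (\ref{eq:kernel}). Hence $R$ is positive.

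Almost every $2$-cyclic point $x$ is not $3$-cyclic, and therefore satisfies $O(z)=\Omega\setminus I(x)$ for almost every $z\in O(x)$. By Fubini's theorem, we can choose $(x,y)\in R$ so that both $x$ and $y$ have this property, and moreover $O(y)=\Omega\setminus I(x)$ and $O(x)=\Omega\setminus I(y)$. Put $A=O(x)$ and $B=O(y)$, which we may take to have measure $\frac12$. Then $O(z)=B$ for almost every $z\in A$, and $O(z)=A$ for almost every $z\in B$. Almost every pair in $A\cap B$ is an arc, so $A\cap B$ is null by (\ref{eq:kernel}). Thus $A$ and $B$ partition $\Omega$.

Suppose that $W>0$ on a positive subset of $\Lambda_k(A)$. Then $g_s(x_2)>0$ for a positive set of pairs $(s,x_2)\in\Lambda_r(A)\times A$. Choose $x_3\in B$, $x_4\in A$, and so on alternately. As $\ell$ is odd, we end with $x_\ell\in B$, and $f(x_\ell,\cdot)>0$ almost everywhere on $A$. So $c>0$ for one real node followed by the $\ell-1$ contracted nodes $(x_i,f(x_i,\cdot))$. This contradicts Lemma \ref{lem:nodes}. The same argument applies to $B$.
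\end{proof}

For $0\le j\le k$ and $\tau\in\Lambda_j$, let $d(\tau)$ be the expectation of $W$ when $\tau$ is extended to a labelling of $[k]$, with the new vertex labels uniform in $A$ and the other new labels uniform in $\Omega$. For $\eta>0$, put
\[
\cT_j(\eta)=
\begin{cases}
\{\tau\in\Lambda_j: d(\tau)\le\eta\}&\text{if $j$ is even},\\
\{\tau\in\Lambda_j: d(\tau)\ge1-\eta\}&\text{if $j$ is odd}.
\end{cases}
\]
For $j\le r$, let $\bar g_\tau$ be the expectation of $g_s$ when $\tau$ is extended to a labelling $s$ of $[r]$ in the same way. The symmetry of $W$ gives two facts. The average of $\bar g_\tau$ over $A$ is $d(\tau)$. Also, $\bar g_\tau(y)$ is the average of $d(\tau')$ over the extensions $\tau'\in\Lambda_{j+1}$ of $\tau$ whose new vertex label is $y$.

\vskip 0.5em
\noindent\textbf{Claim 3.} For all $0\le j\le k$ and $\eta>0$, the set $\cT_j(\eta)$ is rich on $B$.

\begin{proof}
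We use induction on $j$. The space $\Lambda_0$ is a single point, at which $d=0$ by Claim 2. Assume that the claim holds for some $j<k$ and all $\eta>0$.

Suppose first that $j$ is even. Let $U\subseteq B$ be positive. For almost every $\tau\in\Lambda_j$ we have $\int_\Omega\bar g_\tau\ge\frac12$ by Lemma \ref{lem:limit}, and hence
\[
\int_U(1-\bar g_\tau)\le\frac12-\int_B\bar g_\tau\le\int_A\bar g_\tau=\frac{d(\tau)}2 .
\]
By induction, $d(\tau)\le\eta|U|$ for a positive set of $\tau\in\Lambda_j(U)$. For almost every such $\tau$, the average of $1-d(\tau')$ over its extensions $\tau'\in\Lambda_{j+1}(U)$ is at most $\eta/2$. So at least half of these extensions belong to $\cT_{j+1}(\eta)$, as required.

Suppose now that $j$ is odd, and that the claim fails for $j+1$. Then there are $\eta_0>0$ and a positive set $X\subseteq B$ such that $d>\eta_0$ almost everywhere on $\Lambda_{j+1}(X)$. Consequently, almost every $\tau\in\Lambda_j(X)$ satisfies $\bar g_\tau\ge\eta_0$ almost everywhere on $X$. Put $\eta=\eta_0^\ell/(2k\ell)$, and let $\cT$ be the set of those $\tau\in\cT_j(\eta)\cap\Lambda_j(X)$ that have this property. By induction, $\cT$ is rich on $X$.

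Take a contracted node with parameters $(j,A,X,\cT)$. For $\nu=\nu_\tau$ with $\tau\in\cT$, we have
\begin{equation}\label{eq:means}
\E_\nu\int_U g\ge\eta_0|U|\quad\text{for all }U\subseteq X,\qquad\E_\nu\int_A g\ge(1-\eta)|A| .
\end{equation}
These conditions are closed in $\cP$, so they also hold for $\nu=\Phi(x)$, for every $x\in X$.

Let $\cN_i=((x_i,a_i),g_i)$, $1\le i\le\ell$, be independent copies of this node. Given $x_1,\dots,x_\ell$, the functions $g_i$ are independent. So the first part of (\ref{eq:means}) gives
\[
\E\prod_{i=1}^\ell g_i(x_{i+1})\ge\eta_0^\ell .
\]
Each entry $y$ of $a_{i+1}$ is uniform in $A$ and independent of $g_i$. So the second part gives $\E[1-g_i(y)]\le\eta$. There are fewer than $k\ell$ such entries, and all factors lie in $[0,1]$. Therefore
\[
c(\cN_1,\dots,\cN_\ell)\ge\eta_0^\ell-k\ell\eta>0,
\]
which contradicts Lemma \ref{lem:nodes}.
\end{proof}

On $\Lambda_k$ the function $d$ is $W$ itself. Since $k$ is odd, Claim 3 with $j=k$ shows that $W\ge\frac12$ on a positive subset of $\Lambda_k(B)$. This contradicts Claim 2. Therefore $\gamma(Z_\ell^k)<\frac12$.
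$\hfill\blacksquare$

\section{Concluding Remark}

Our results leave two parts of Problem \ref{prob1} open. The first is the case where $k$ and $\ell$ are both odd. Theorem \ref{th2} places the density in $[\frac13,\frac12)$ for $k\ge5$, but its proof gives no explicit gap below $\frac12$. We do not know whether the density tends to $\frac12$ as $k$ grows.

The second is the case $k=4$, with $\ell$ even and not divisible by $3$. Here no loopless pattern on $\Z_3$ satisfies (\ref{eq:pure}). Indeed, $0002$ is excluded by (\ref{eq:pure}), and $0022$ together with $0222$ would create a loop at the face $022$. So the face $002$ forces $0012$ into the pattern. By symmetry the pattern also contains $0112$ and $0122$, and then there is a loop at $012$. Lemma \ref{lem:pattern} still gives $\gamma(Z_\ell^4)\ge1/q'$, where $q'$ is the least integer greater than $3$ that does not divide $\ell$.

We have not treated the length $\ell=2$, where the proof of Lemma \ref{lem:nodes} does not apply. The zycle $Z_2^3$ is the tetrahedron, for which Czygrinow and Nagle \cite{CN} conjectured the value $\frac12$.

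Table \ref{tab} collects the values and bounds for $\ell\ge4$, with those proved in this paper shown in red. For $k\ge4$, the first column is also valid for $\ell=3$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\ell$ odd & $\ell$ even, $3\nmid\ell$ & $6\mid\ell$\\
\hline
$k=3$ & $1/\phi(\ell)$ & $\frac13$ & $1/\phi(\ell)$\\
\hline
$k=4$ & {\color{red}$\frac12$} & {\color{red}$[\frac1{q'},\frac13]$} & {\color{red}$1/\phi(\ell)$}\\
\hline
odd $k\ge5$ & {\color{red}$[\frac13,\frac12)$} & {\color{red}$\frac13$} & {\color{red}$1/\phi(\ell)$}\\
\hline
even $k\ge6$ & {\color{red}$\frac12$} & {\color{red}$\frac13$} & {\color{red}$1/\phi(\ell)$}\\
\hline
\end{tabular}
\caption{The codegree Tur\'an density of $Z_\ell^k$.}
\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{CN} A. Czygrinow and B. Nagle, A note on codegree problems for hypergraphs, \emph{Bull. Inst. Combin. Appl.} 32 (2001), 63--69.

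\bibitem{DJ} L. DeBiasio and T. Jiang, On the co-degree threshold for the Fano plane, \emph{European J. Combin.} 36 (2014), 151--158.

\bibitem{ES} G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{FC} X. Fang and Y. Chen, On the codegree Tur\'an density of projective geometries, arXiv preprint, 2026.

\bibitem{HLS} J. Han, A. Lo and N. Sanhueza-Matamala, Covering and tiling hypergraphs with tight cycles, \emph{Combin. Probab. Comput.} 30 (2021), 288--329.

\bibitem{MR} J. Ma and M. Rong, The codegree Tur\'an density of tight cycles, arXiv:2512.23011.

\bibitem{MZ} D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, \emph{J. Combin. Theory Ser. A} 114 (2007), 1118--1132.

\bibitem{PS} S. Piga and B. Sch\"ulke, Hypergraphs with arbitrarily small codegree Tur\'an density, arXiv:2307.02876.

\bibitem{P} O. Pikhurko, On the limit of the positive $\ell$-degree Tur\'an problem, \emph{Electron. J. Combin.} 30 (2023).

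\bibitem{W} S. Wang, Exact codegree Tur\'an densities of even zycles, arXiv:2611.12582.

\bibitem{WX} S. Wang and Y. Xue, Exact codegree Tur\'an densities of zycles, arXiv:2612.43590.

\bibitem{Z} Y. Zhao, Hypergraph limits: a regularity approach, \emph{Random Structures Algorithms} 47 (2015), 205--226.

\end{thebibliography}

\end{document}
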